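\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Exact Quantum--Gravitational Spectrum\\ of a Fluctuation Mode in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The correction to the primordial spectrum implied by the Wheeler--DeWitt
equation is obtained for a single mode, exactly in the Planck mass. The mode is
a massless scalar plane wave with a hyperbolic field space or, equivalently, a
circularly polarized gravitational wave, and it is coupled to the quantized
metric without any expansion in its amplitude. An exact solution which reduces
to the Bunch--Davies vacuum is constructed and its late--time limit is shown to
exist. The Harrison--Zel'dovich spectrum is multiplied by an explicit function
of a coupling $g\propto k^{-3}$. This function is less than unity for all $g$,
has the divergent expansion $1-5g/2+\dots$, and falls as $g^{-1/3}$ where
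perturbation theory fails. Finally, the effect on large--scale structure is
bounded.
\end{abstract}

In canonical quantum gravity the joint state of matter and geometry obeys the
Wheeler--DeWitt (WD) equation \cite{dewitt}, in which time does not appear. When
the Planck mass is the largest scale, gravity may be treated as the heavy degree
of freedom in a Born--Oppenheimer (BO) approximation. It then supplies a time,
and matter obeys a Schr\"odinger equation on a classical background
\cite{banks,brout}. For the modes of a light field in de Sitter space this leads
to the Harrison--Zel'dovich (HZ) spectrum \cite{hallhaw}. The terms which the
approximation discards are quantum--gravitational corrections to that spectrum.

Bertoni, Carretti, Finelli, Messina and Venturi \cite{bertoni} estimated these
terms from the dispersion of the gravitational kinetic energy in the BO state.
Their estimate leaves the sign open. Relative to the HZ spectrum it behaves as
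$n^{-2}$ for low harmonics and as $n$ for high ones, and it applies only while
it is small, since the coupled equations were not solved. Later work replaced
the estimate by a calculation to first order in the inverse square of the Planck
mass, with the Hamiltonian truncated at second order in the perturbations
\cite{kk,ktv,bkk,ck,vk}. In flat models the relative correction is then
proportional to $k^{-3}$. Both a suppression \cite{kk,vk} and an enhancement
\cite{bkk} have been reported, and the unitary treatment of \cite{ck} contains a
logarithm which diverges at late times. A recent account is given in
\cite{sonet}. We know of no calculation of this correction which is exact in the
Planck mass.

Here we give such a calculation for a mode whose coupling to gravity is a
consistent reduction of the full Einstein equations. Let $H$ be the Hubble
parameter, $M=(8\pi G)^{-1/2}$, $k_p$ the physical wave number and ${\cal V}$
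the physical volume of space, with $\hbar=c=1$. We shall show that the
late--time power in the mode is
\begin{equation}
{\cal P}=F(g)\,{\cal P}_{HZ}\,,\qquad
g=\frac{2H^2}{M^2k_p^3{\cal V}}\,,
\label{main}
\end{equation}
where, for every $g>0$,
\begin{equation}
F(g)=\frac13\left(\frac1{Z(g)}-\frac2g\right),\qquad
Z(g)=\int_1^\infty e^{-(\xi^3-\xi)/g}\,d\xi\,.
\label{F}
\end{equation}
We also obtain the whole probability distribution of the amplitude, and prove
that the correction is a suppression at every coupling.

The solution is of the Chern--Simons type introduced by Kodama \cite{kodama}.
The operator ordering, the splitting of the WD equation into three simpler ones
and the use of a contour integral are adapted from the work of Graham and
Paternoga on Bianchi IX universes \cite{gp}. The linearized Chern--Simons state
is known to describe the vacuum for only one of the two helicities
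\cite{witten,fs}, and our model retains only that one. Related results at the
level of the classical action include the tails of inflationary distributions
\cite{celoria} and the wave function of gravitons of a single helicity
\cite{hmm}. What we add is an exact quantum state for a mode of arbitrary wave
number, its late--time limit and the resulting spectrum.

We take space to be a flat torus of comoving volume $V$, and the cosmological
constant to be $3H^2$. A plane wave exerts an anisotropic stress, so the metric
requires two scale factors:
\begin{equation}
ds^2=-N^2dt^2+a^2(dx_1^2+dx_2^2)+b^2dx_3^2\,.
\label{metric}
\end{equation}
Thus ${\cal V}=Va^2b$ and $k_p=k/b$. Matter consists of two massless, minimally
coupled scalars with the axion--dilaton Lagrangian
\begin{equation}
{\cal L}^M=-\frac{M^2}{4}\left[(\partial\rho)^2+\sinh^2\!\rho\,(\partial\theta)^2\right].
\label{matter}
\end{equation}
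To second order in $\rho$, which is the order kept in the works quoted above,
these are two free canonical fields $\Phi_1+i\Phi_2=M\rho e^{i\theta}/\sqrt2$.
The mode of wave number $k>0$ is
\begin{equation}
\rho=\rho(t)\,,\qquad \theta=kx_3+\theta_0(t)\,.
\label{mode}
\end{equation}
A translation along $x_3$ is compensated by a shift of $\theta$, so the
energy--momentum tensor is exactly homogeneous and no other mode is sourced. The
$(t,x_3)$ Einstein equation requires the momentum conjugate to $\theta_0$ to
vanish, and the remaining field equations follow from
\begin{equation}
\begin{split}
L={}&\frac{M^2{\cal V}}{N}\left[-\frac{\dot a^2}{a^2}-2\frac{\dot a\dot b}{ab}
+\frac14\left(\dot\rho^2+\sinh^2\!\rho\;\dot\theta_0^2\right)\right]\\
&-NM^2{\cal V}\left[\frac{k_p^2}{4}\sinh^2\!\rho+3H^2\right].
\end{split}
\label{lagr}
\end{equation}

The same Lagrangian describes pure gravity. Omit the matter and replace
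$dx_1^2+dx_2^2$ in eq.~(\ref{metric}) by
\begin{equation}
\cosh\rho\,(dx_1^2+dx_2^2)
+\sinh\rho\left[\cos\theta\,(dx_1^2-dx_2^2)+2\sin\theta\,dx_1dx_2\right].
\end{equation}
This is the Bianchi VII$_0$ metric, a circularly polarized gravitational wave of
arbitrary amplitude \cite{lukash}. If $m$ is the unimodular matrix of this
quadratic form, it contributes $-\frac18M^2\,{\rm tr}(m^{-1}\partial m)^2$ to
the Einstein--Hilbert Lagrangian, which equals eq.~(\ref{matter}). Our results
therefore hold for both the scalar and the tensor mode.

It is convenient to introduce
\begin{equation}
\xi=\cosh\rho\,,\quad y=\tfrac12M^2Vka^2\,,\quad r=\frac{2H}{k_p}\,,\quad
\lambda=yr=M^2H{\cal V}\,.
\end{equation}
Then $g=r^2/4y$, and the mode leaves the horizon at $r=2$. The variable
$\lambda$ measures the size of the torus. The variable $g$ measures its shape
and is unchanged by a common rescaling of $a$ and $b$. The gravitational terms
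in the first bracket of eq.~(\ref{lagr}) equal
$-\frac13(\dot\lambda/\lambda)^2+\frac1{12}(\dot g/g)^2$. On quantizing, the
momentum constraint makes the wave function $\Psi$ independent of $\theta_0$,
and the WD equation is
\begin{equation}
\left[\frac34(\lambda\partial_\lambda)^2-3(g\partial_g)^2+3\lambda^2+\hat H^M\right]\Psi=0\,,
\label{wd}
\end{equation}
\begin{equation}
\hat H^M=(y-\partial_\xi)(\xi^2-1)(y+\partial_\xi)\,.
\label{HM}
\end{equation}
The measure for the amplitude is $\sinh\rho\,d\rho=d\xi$. We have normal ordered
$\hat H^M$. It is the sum of minus the Laplacian of the field space, the
potential $y^2\sinh^2\!\rho$, and a term $-2y\xi$ which removes the zero--point
energy. Its ground state is $e^{-y\xi}$, with eigenvalue zero.

In order to solve eq.~(\ref{wd}) we write
\begin{equation}
\Psi=\sqrt y\,e^{-y\xi}\chi(y,X,Y)\,,\qquad
X=\tfrac12yr^2(\xi+1)\,,\quad Y=\tfrac12yr^2(\xi-1)\,,
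\end{equation}
where $X>Y\ge0$. In the variables $(y,r)$ the gravitational kinetic operator is
$\frac12r\partial_r\,(2y\partial_y-\frac12r\partial_r)$. Let
$D=X\partial_X+Y\partial_Y$ and $E=\partial_X+\partial_Y$. Acting on $\chi$, the
kinetic operator, $3\lambda^2$ and $\hat H^M$ become respectively
\begin{gather*}
D(D+1+2y\partial_y-2y\xi)\,,\qquad 3y(X-Y)\,,\\
2y(\xi D-X\partial_X+Y\partial_Y)-XYE^2-(X+Y)E\,.
\end{gather*}
We add these and use the identity
\[
D(D+1)-XYE^2-(X+Y)E=(X-Y)(\partial_XX\partial_X-\partial_YY\partial_Y)\,.
\]
The WD equation then takes the form
\begin{equation}
\left[(X-Y)\,C_3-2yX\,C_1+2yY\,C_2\right]\chi=0\,,
\label{split}
\end{equation}
where
\begin{equation}
\begin{gathered}
C_1=(1-\partial_y)\partial_X-1\,,\qquad C_2=(1+\partial_y)\partial_Y-1\,,\\
C_3=\partial_XX\partial_X-\partial_YY\partial_Y+y\,.
\end{gathered}
\end{equation}
It is therefore enough to impose
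\begin{equation}
C_1\chi=C_2\chi=C_3\chi=0\,.
\label{sd}
\end{equation}
These play the role of the self--duality conditions of \cite{kodama,gp}.

Consider the kernel
\begin{equation}
K=\frac1{A^2-1}\exp\left[yA-\frac X{A-1}+\frac Y{A+1}\right].
\end{equation}
The derivatives $\partial_y$, $\partial_X$ and $\partial_Y$ multiply it by $A$,
$(1-A)^{-1}$ and $(1+A)^{-1}$ respectively. Hence $C_1K=C_2K=0$ and
$C_3K=\partial_AK$. Let $\Gamma$ leave $A=1$ along the real axis to the right,
pass below the points $A=\pm1$, and go to infinity along a ray in the left
half--plane. The kernel and its derivatives vanish exponentially at both ends,
so that
\begin{equation}
\Psi=\sqrt{\frac y\pi}\;e^{-y\xi}\int_\Gamma\frac{dA}{A^2-1}
\exp\left[yA-yr^2\,\frac{A+\xi}{A^2-1}\right]
\label{psi}
\end{equation}
is an exact solution of eq.~(\ref{wd}). It is analytic at $\xi=1$.

Let us verify that eq.~(\ref{psi}) describes the vacuum. We put $A=1+r\zeta$ and
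$q=y(\xi-1)$, so that $q\simeq\frac12kVa^2(\Phi_1^2+\Phi_2^2)$ for small
amplitudes. Then
\begin{equation}
\Psi=\sqrt{\frac y\pi}\;e^{-q}\int\frac{d\zeta}{\zeta(2+r\zeta)}
\exp\left[\lambda\left(\zeta-\frac1\zeta\right)-\frac{qr}{\zeta(2+r\zeta)}\right].
\label{psi2}
\end{equation}
The path may be kept in the sector $-3\pi/4\le\arg\zeta\le0$, where
$|2+r\zeta|\ge\sqrt2$. For short wavelengths, $r\to0$ at fixed $\lambda$ and
$q$, dominated convergence and the integral representation of the Hankel
function \cite{dlmf} give
\begin{equation}
\frac{\Psi}{\sqrt y}\;\to\;-\frac{i\sqrt\pi}2\,H_0^{(2)}(2\lambda)\,e^{-q}\,.
\end{equation}
Thus $\Psi$ becomes the normalized ground state of the mode, multiplied by the
exact wave function of an expanding universe without shear.

The BO limit is instead $M\to\infty$, that is $\lambda\to\infty$ at fixed $r$
and $q$. We take the path inside the unit circle for ${\rm Re}\,\zeta>0$ and
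outside it for ${\rm Re}\,\zeta<0$. Then ${\rm Re}(\zeta-1/\zeta)$ is negative
except at the saddle point $\zeta=-i$, and Laplace's method gives
\begin{equation}
\Psi\sim\frac{e^{-2i\lambda-i\pi/4}}{\sqrt\lambda}\;
\frac{\omega\sqrt y}{2}\,e^{-\omega q}
\Big[1+\sum_{j\ge1}\lambda^{-j}R_j\Big],\qquad
\omega=\frac2{2-ir}=\frac{k\eta}{k\eta+i}\,,
\label{bo}
\end{equation}
where $\eta=-1/Hb$ is the conformal time. The first factor is the semiclassical
wave function of expanding de Sitter space, and the Gaussian is the
Bunch--Davies state. The $R_j$ come from derivatives of the
$\lambda$--independent part of the integrand at $\zeta=-i$, and so are
polynomials in $q$ and $\omega$. The oscillating factors $e^{-2imk\eta}$, which
would signal excited states, are therefore absent at every order. Far outside
the horizon ${\rm Re}\,\omega\simeq k^2\eta^2$, and the leading term gives
\begin{equation}
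\langle\Phi_1^2\rangle=\langle\Phi_2^2\rangle=\frac{H^2}{2k_p^3{\cal V}}\,,
\qquad\langle\rho^2\rangle=g\,,
\label{hz}
\end{equation}
which is the HZ spectrum.

Beyond the BO limit a vacuum must be specified by some exact condition. We
specify it by eqs.~(\ref{sd}), analyticity up to and including $Y=0$, and the
outgoing behaviour $e^{-2i\lambda}$. These fix the state up to a constant. To
see this, expand $\chi=\sum_j\chi_jY^j$. The condition $C_3\chi=0$ reads
\[
(j+1)^2\chi_{j+1}=(y+\partial_XX\partial_X)\chi_j\,,
\]
so $\chi_0$ determines $\chi$. At $Y=0$ the condition $C_2\chi=0$ then becomes
\[
(y+\partial_XX\partial_X)\,\psi=0\,,\qquad \psi\equiv(1+\partial_y)\chi_0\,.
\]
Hence $\psi$ is a combination of the two functions $h=H_0^{(1,2)}(2\sqrt{yX})$,
with coefficients depending on $y$. Since $\partial_y\partial_Xh=-h$, the
condition $C_1\psi=0$ forces both coefficients to be proportional to $e^y$. If
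$\psi=0$, the condition $C_1\chi_0=0$ gives $\chi_0\propto e^{-y+X/2}$. There
are thus at most three independent solutions. They are eq.~(\ref{psi}), its
complex conjugate, and the solution obtained from the residue of $K$ at $A=-1$.
The second describes contraction. The third is proportional to
$\sqrt y\,e^{\lambda(r/2-2/r)}$ at $\xi=1$, and grows exponentially outside the
horizon. Only the first is outgoing.

We now turn to the late--time limit, without assuming that $g$ is small. This is
the limit $r\to\infty$ at fixed $g$, with $y=r^2/4g$ and $\lambda=r^3/4g$. As in
the BO approach, we ask for the distribution of the amplitude in a given
geometry. There are two customary densities,
\begin{equation}
2\lambda|\Psi|^2\qquad\mbox{and}\qquad
-{\rm Im}\left(\Psi^*\lambda\partial_\lambda\Psi\right),
\label{dens}
\end{equation}
the second being the time component of the conserved Klein--Gordon current of
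eq.~(\ref{wd}). We shall find that they have the same limit. Below, $c$ and $C$
denote positive constants which may depend on $g$, but not on $r$ or $\xi$.

With $A=rz$, $p=\xi/r$ and $\epsilon=1/r\le p$, eq.~(\ref{psi}) becomes
\begin{equation}
\Psi=\frac1{\sqrt{4\pi g}}\int\frac{dz}{z^2-\epsilon^2}\,e^{\lambda(f-p)}\,,
\qquad f=z-\frac{z+p}{z^2-\epsilon^2}\,.
\label{psi3}
\end{equation}
Since $\lambda\partial_\lambda=\frac23(y\partial_y+\frac12r\partial_r)$, the
derivative $\lambda\partial_\lambda\Psi$ is given by the same integral with the
additional factor
\begin{equation}
\tfrac13+\tfrac23\lambda\,(2f-z-p)\,.
\label{insert}
\end{equation}

Consider first small $p$. We use the path formed by the segment
$[\epsilon,\frac12]$, the arc $z=2^{2\varphi/\pi-1}e^{-i\varphi}$ with
$0\le\varphi\le\pi$, and the half--line $z\le-2$. For $p=\epsilon=0$ one has
${\rm Re}\,f=(|z|-|z|^{-1})\cos\varphi$ on the arc. This has a single,
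nondegenerate maximum at the saddle point $z=-i$, where $f''=2i$. Near the arc
$f$ is analytic in $z$, $p$ and $\epsilon$. There is therefore a $p_0>0$ such
that, for $p\le p_0$, the saddle persists at $z_*=-i+p+O(p^2)$ and a slightly
deformed arc passes through it with
\[
{\rm Re}\,[f(z)-f(z_*)]\le-c|z-z_*|^2\,.
\]
Laplace's method then applies on the arc, uniformly in $p$ and $\epsilon$. On
the segment $f\le z-1/z\le-\frac32$, and the pole at $z=\epsilon$ is harmless
because $(z^2-\epsilon^2)^{-1}\le r(z-f)$ there. On the half--line
$f\le z+\frac23$. These two pieces contribute $O(e^{-\lambda})$, which is
negligible for small $p_0$.

The value at the saddle differs from $f(-i+p)$ by $O(p^4)$. Expanding
\[
f=z-\frac1z-\frac p{z^2}-\frac{\epsilon^2}{z^3}-\frac{p\epsilon^2}{z^4}+O(p^4)
\]
at that point, we obtain
\begin{equation}
f(z_*)-p=-2i-i(p^2-\epsilon^2)-2p(p^2-\epsilon^2)+O(p^4)\,.
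\label{crit}
\end{equation}
At fixed $\xi$ the remainder contributes $O(1/r)$ to the exponent. Hence,
uniformly for bounded $\xi$,
\begin{equation}
\Psi=\frac{e^{i\pi/4}}{\sqrt{4g\lambda}}
\exp\left[-2i\lambda-\frac{ir}{4g}(\xi^2-1)-\frac{\xi^3-\xi}{2g}\right]
\left[1+O(r^{-1})\right].
\label{late}
\end{equation}
The factor (\ref{insert}) equals $-2i\lambda[1+O(r^{-1})]$ at the saddle. Both
densities (\ref{dens}) therefore tend to $(2g)^{-1}e^{-(\xi^3-\xi)/g}$. All the
terms of the exponent which grow with time are pure phases.

In order to take the limit inside expectation values we need a bound valid for
all $\xi$. If $p_0$ is small enough, eq.~(\ref{crit}) gives
$\lambda\,{\rm Re}[f(z_*)-p]\le(2\xi-\xi^3)/4g$ for $p\le p_0$. In that range
both densities are bounded by $Ce^{(2\xi-\xi^3)/2g}$.

For $p\ge p_0$ we use instead the segment $[\epsilon,R]$, the semicircle
$z=Re^{-i\varphi}$ and the half--line $z\le-R$, with $R>1$. On the semicircle,
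at $\epsilon=0$,
\[
{\rm Re}\,(f-p)=U-pW\,,\quad U=(R-R^{-1})\cos\varphi\,,\quad
W=1-R^{-2}+2R^{-2}\cos^2\!\varphi\,.
\]
The inequality between the arithmetic and geometric means gives
$|U|/W\le R\sqrt{(R^2-1)/8}$. We fix $R$ so close to $1$ that this is at most
$p_0/2$. Then $U-pW\le-\frac12p(1-R^{-2})$, and restoring $\epsilon$ changes $f$
only by $O(\epsilon^2(1+p))$. On the segment $f\le z-(z+p)/z^2$, which increases
with $z$, so $f-p$ is bounded by the value of $U-pW$ at $\varphi=0$. On the
half--line $f\le-|z|\,[1-(R^2-\epsilon^2)^{-1}]$. Thus, for large $r$,
${\rm Re}(f-p)\le-cp$ along the whole path, with linear decrease at infinity.
The prefactors are bounded by powers of $r$, $p$, $|z|$ and $|f|$, and are
absorbed by reducing $c$. As $\lambda p=y\xi$, both densities are at most
$Ce^{-cy\xi}$ in this range.

Combining the two ranges, the densities are bounded by $Ce^{-\xi}$ for all large
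$r$. By dominated convergence the distribution of the amplitude tends, together
with all its moments in $\xi$, to
\begin{equation}
dP=\frac1{Z(g)}\exp\left[-\frac{\sinh^2\!\rho\,\cosh\rho}{g}\right]
\sinh\rho\,d\rho\,.
\label{prob}
\end{equation}
This is exact in $M$, and there is no secular growth at any value of $g$. The
distribution is Gaussian for $\rho\ll1$, and its tail falls as
$\exp(-e^{3\rho}/8g)$ to leading order in the exponent.

A nonlinear field needs a definition of the power which does not depend on the
coordinates in field space. We use the mean square gradient, which is
$\frac12M^2k_p^2\langle\sinh^2\!\rho\rangle$. For the gravitational wave this is
$-M^2$ times the mean curvature scalar of the spatial sections. In the linear
theory it reduces to $k_p^2\langle\Phi_1^2+\Phi_2^2\rangle$, so by
eq.~(\ref{hz}) the ratio to the HZ spectrum is $F=\langle\xi^2-1\rangle/g$. Now
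\[
\int_1^\infty(3\xi^2-1)\,e^{-(\xi^3-\xi)/g}\,d\xi=g\,,
\]
that is, $3\langle\xi^2-1\rangle+2=g/Z$. This proves eqs.~(\ref{main}) and
(\ref{F}).

The behaviour of $F$ follows on taking $w=\xi^3-\xi$ as the integration
variable:
\begin{equation}
\frac Zg=\int_0^\infty e^{-v}\,\xi'(gv)\,dv\,,\qquad
\xi'(w)=\frac1{3\xi^2-1}\,.
\label{borel}
\end{equation}
Inserting
$\xi=1+\frac12w-\frac38w^2+\frac12w^3-\frac{105}{128}w^4+\frac32w^5-\dots$ gives
the asymptotic series
\begin{align}
Z&\sim\frac g2\left(1-\frac32g+6g^2-\frac{315}8g^3+360g^4-\dots\right),\nonumber\\
F&\sim1-\frac52\,g+\frac{33}2\,g^2-\frac{1287}8\,g^3+\dots
\label{weak}
\end{align}
Since $\xi(w)$ has a branch point at $w=-2/3^{3/2}$, the series for $Z$ diverges
factorially, and eq.~(\ref{borel}) is its Borel sum. The relation
$Z/g=(2+3gF)^{-1}$ shows that the series for $F$ diverges too. In the opposite
limit the substitution $\xi=g^{1/3}x$ gives $Z\sim\Gamma(4/3)\,g^{1/3}$, whence
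\begin{equation}
F\sim\frac{g^{-1/3}}{\Gamma(1/3)}\propto k\qquad(g\to\infty)\,.
\label{strong}
\end{equation}
The $k^{-3}$ growth of the first--order correction is thus cut off, and the
spectrum turns over to ${\cal P}\propto k$.

The sign of the correction can be established for all $g$. For
$\xi=\alpha+i\beta$ one has ${\rm Im}\,w=\beta(3\alpha^2-\beta^2-1)$. The region
$\alpha,\beta>0$, $3\alpha^2-\beta^2>1$ is bounded by the half--line
$\xi\ge3^{-1/2}$ and by an arc of hyperbola on which $w=2\alpha-8\alpha^3$. This
boundary is mapped one--to--one onto the real axis, so the region is mapped
conformally onto the upper half--plane. Hence $\xi(w)$ is analytic off the cut
$w\le-2/3^{3/2}$, and ${\rm Im}\,\xi^2>0$ when ${\rm Im}\,w>0$. By
eq.~(\ref{borel}), $Z/g$ is analytic off the negative real axis and has a
negative imaginary part when ${\rm Im}\,g>0$.

It follows that $3gF=g/Z-2$ is analytic off the negative real axis, maps the
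upper half--plane into itself, is positive for $g>0$ and vanishes as $g\to0^+$.
Any function with these properties has the form
$Bg+\int_0^\infty g(g+s)^{-1}d\nu(s)$, with $B\ge0$ and $\nu$ a positive measure
(\cite{ssv}, Theorem 6.2). On replacing $s$ by $1/s$ we conclude that $F$ is a
Stieltjes function,
\begin{equation}
F(g)=\int_0^\infty\frac{d\mu(s)}{1+gs}\,,
\end{equation}
where by eq.~(\ref{weak}) $\mu$ is a probability measure with first and second
moments $5/2$ and $33/2$. Therefore $F$ decreases strictly from $1$ to $0$. The
remainder of eq.~(\ref{weak}) after $j$ terms is
$(-g)^j\int s^j(1+gs)^{-1}d\mu$, so the partial sums bound $F$ alternately from
above and below. Jensen's inequality, applied to the probability measures $d\mu$
and $\frac25s\,d\mu$, gives
\begin{equation}
1-\frac52\,g<\frac2{2+5g}\le F(g)\le\frac{10+41g}{10+66g}<1
\qquad\mbox{for all }g>0\,.
\label{bounds}
\end{equation}

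For the gravitational wave the whole effect is due to the Einstein equations.
For the scalar, one may ask how much of it comes from the curvature of the field
space. This we can answer only to first order in $g$, by formal perturbation
theory about eq.~(\ref{psi}). Put $u=\xi-1$ and replace $\xi^2-1$ by
$2u+\kappa u^2$, both in eq.~(\ref{HM}) and in the definition of the power. The
field space then has $\kappa$ times its previous curvature, and $\kappa=0$
corresponds to free fields. The operator $\hat H^M$ changes by
$(\kappa-1)(1-\partial_q)q^2(1+\partial_q)$. We multiply $\Psi$ by
\[
1+(\kappa-1)\left(\sigma_0+\sigma_1u+\sigma_2u^2/g\right),
\]
where $u=O(g)$ and $\sigma_0$ affects only the normalization. With
$\tau=-ik\eta$ and $\omega=\tau/(1+\tau)$, eqs.~(\ref{wd}) and (\ref{bo}) give
at leading order
\begin{equation}
\frac{d\sigma_2}{d\tau}=4\omega\sigma_2-\frac{1-\omega^2}{2\tau^2}\,,\qquad
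\frac{d\sigma_1}{d\tau}=2\omega\sigma_1+4\tau^2\sigma_2-(1-\omega)\,.
\end{equation}
The homogeneous solutions contain $e^{4\tau}$ or $e^{2\tau}$ and describe
excited states. Discarding them leaves
\begin{equation}
\sigma_2=\frac{8+11\tau+4\tau^2}{16\,\tau(1+\tau)^4}\,,\qquad
\sigma_1=\frac{3+\tau}{8(1+\tau)^3}\,.
\end{equation}
As $\tau\to0$ along the imaginary axis, the pole of $\sigma_2$ is a phase, and
eq.~(\ref{prob}) is multiplied by
$1+(\kappa-1)(\frac34u-\frac{21}8u^2/g)$. At lowest order $u$ is exponentially
distributed with mean $g/2$. The new factor then changes $\langle2u\rangle$ by
$-\frac94(\kappa-1)g^2$, while the new definition of the power adds
$\frac12(\kappa-1)g^2$. Thus
\begin{equation}
F_\kappa=1-\frac{3+7\kappa}4\,g+O(g^2)\,.
\end{equation}
For free fields the first correction is $-3g/4$, which is again a suppression.

\begin{table}
\centering
\caption{Scale dependence of the relative correction
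${\cal P}/{\cal P}_{HZ}-1$. The rows refer to different reductions of the
matter--gravity system.}
\medskip
\begin{tabular}{llll}
 & large $k$ & small $k$ & sign\\ \hline
Estimate of \cite{bertoni} & $\propto k$ & $\propto k^{-2}$ & undetermined\\
First order \cite{kk,ktv,bkk,ck} & $\propto k^{-3}$ & expansion fails & scheme dependent\\
Eq.~(\ref{F}) & $\simeq-\frac52g\propto k^{-3}$ & $\to-1$, with ${\cal P}\propto k$ & negative\\
\end{tabular}
\label{tab}
\end{table}

Table \ref{tab} compares eq.~(\ref{F}) with the earlier results. To see what it
implies for large--scale structure, take a cubic torus, for which
$k_p^3{\cal V}=(2\pi n)^3$ with $n\ge1$. In terms of the inflation energy
${\cal E}=(3M^2H^2)^{1/4}$, eq.~(\ref{bounds}) gives
\begin{equation}
0<1-\frac{\cal P}{{\cal P}_{HZ}}<\frac5{24\pi^3n^3}\left(\frac{\cal E}M\right)^4 .
\end{equation}
For the two energies considered in \cite{bertoni}, $10^{17}$ GeV and $10^{14}$
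GeV, the right--hand side is about $2\times10^{-8}n^{-3}$ and
$2\times10^{-20}n^{-3}$. Suppose, as is done there, that the density spectrum is
proportional to that of the scalar field. A linear mass variance is a sum over
modes with positive weights, so it is then lowered by less than the same
fraction at $n=1$. In the present model the correction cannot supply the
reduction of small--scale power explored in \cite{bertoni}. The regime of
eq.~(\ref{strong}) requires a Planckian $H$ or a very elongated torus. Indeed
$2/g$ is the value of $\lambda$ at horizon exit, so a mode with $g\gtrsim1$
leaves the horizon before the geometry has become classical.

The result is exact for eq.~(\ref{wd}), with the ordering (\ref{HM}) and the
vacuum specified above, and another ordering or state may change the function
$F$. It concerns a flat universe with a cosmological constant, whereas the
universe of \cite{bertoni} is closed. As in the mode--by--mode treatments
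\cite{kk,bkk,vk}, the other modes are left out. This is consistent classically,
but their quantum fluctuations give loop corrections which are not contained in
eq.~(\ref{F}). Whether an exact state exists for several modes together, or for
a rolling inflaton, remains open.

\end{document}
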